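\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\bpn}[1][n]{BP\langle #1\rangle}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\zp}{\zed_{(p)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tors}{\mathbf{tors}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\title{On the $BP\langle n\rangle$-cohomology of finite abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brown--Peterson theory; finite abelian group; Koszul complex;
adjoint ideal}
\subjclass[2020]{55N20; 55N22; 20J06}

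\begin{document}

\begin{abstract}
For every finite abelian $p$-group $A$, the $v_n$-torsion in $\bpn^*(BA)$ is
shown to be annihilated by an explicit monomial ideal which depends only on
the $n+1$ largest cyclic factors of $A$. This gives the exact additive
exponent of the torsion, and the optimal bound for its $v_n$-exponent in terms
of the exponent of $A$. In a range which includes all $A$ when $n\leq 2p-3$,
and hence connective complex $K$-theory at every prime, the whole cohomology
is identified with a Koszul homology.

The proofs use a toric modification of the coefficient ring, realized by
$MU$-modules.
\end{abstract}
\maketitle

\section{Introduction}

The Brown--Peterson cohomology of a finite abelian $p$-group
\[
 A=\zed/p^{a_1}\times\dots\times\zed/p^{a_d},
 \qquad a_1\geq\dots\geq a_d\geq1,
\]
was calculated by Landweber \cite{Lan}: it is the quotient of
$BP^*[[x_1,\dots,x_d]]$ by the series $[p^{a_i}](x_i)$. Over the truncated
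theory $\bpn$, the corresponding quotient acquires torsion when $d=n+1$, and
for larger $d$ the series no longer form a regular sequence.

For elementary abelian groups the outcome is known. Strickland \cite{Str}
treated the ranks $d\leq n+1$, and Bruner and Greenlees \cite{BG} studied
connective $K$-theory. Powell \cite{Pow} settled all ranks and all $n$. He
proved that the $v_n$-torsion is annihilated by $I=(v_0,\dots,v_n)$, where
$v_0=p$, and identified it with the image of the Milnor operation
$Q_0\cdots Q_n$. He also showed that the part obtained from $BP$ by base
change injects and, together with the torsion, generates the cohomology.

For groups of higher exponent, the closest results appear to be calculations
in homology in rank two \cite{GVW,Zar}. In particular, Gonz\'alez, Velasco
and Wilson \cite{GVW} showed that $v_1^{3\cdot2^{a-1}-2}$ annihilates the
tensor square of $\widetilde{ku}_*(B\zed/2^a)$.

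This paper treats arbitrary $A$. For $w\in\mathbb{R}_{\geq0}^{n+1}$, put
\begin{equation}\label{eqn:r}
 r_0(w)=0,\qquad r_k(w)=\min_{0\leq j\leq n}\big(w_j+p^j\,r_{k-1}(w)\big).
\end{equation}
With the convention $a_i=0$ for $i>d$, let $\fc(A)\subset\bpn^*$ be the ideal
generated by the monomials $v_0^{\alpha_0}\cdots v_n^{\alpha_n}$ such that
\[
 \sum_{j=0}^n(\alpha_j+1)w_j>r_{a_1}(w)+\dots+r_{a_{n+1}}(w)
 \qquad\text{for all }w\neq0 .
\]
Theorem \ref{thm:ann} states that, for all $p$, $n$ and $A$, the $v_n$-torsion
$\tors(A)\subset\bpn^*(BA)$ coincides with the torsion subgroup, vanishes if
$d\leq n$, and satisfies
\[
 \fc(A)\cdot\tors(A)=0 .
\]
For $A$ elementary abelian of rank $d>n$ one has $\fc(A)=I$, which is Powell's
annihilation theorem. In general the result is sharp in two respects (Theorem
\ref{thm:exp}). If $d>n$, the exponent of the abelian group $\tors(A)$ is
exactly $p^{a_1+\dots+a_{n+1}-n}$. Moreover, the least integer $N$ such that
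$v_n^N\tors(A)=0$ for all $A$ of exponent $p^a$ is
\begin{equation}\label{eqn:N}
 N(n,a)=1+(1+p+\dots+p^n)\sum_{k=0}^{a-2}p^{nk}.
\end{equation}
For $p=2$ and $n=1$ this is the number $3\cdot 2^{a-1}-2$ of \cite{GVW}.

The second result describes the whole module. Let $H_s(A)$ be the Koszul
homology of the sequence $[p^{a_i}](x_i)$ in $\bpn^*[[x_1,\dots,x_d]]$, and
let $e$ be the rank of $pA$. Theorem \ref{thm:structure} gives an isomorphism
of $\bpn^*$-modules
\[
 \bpn^{-*}(BA)\cong\bigoplus_{s\geq0}\Sigma^sH_s(A)
 \qquad\text{if }\min\{n,\ e-1,\ d-n-1\}\leq 2p-3 .
\]
Powell's exact sequence follows for these groups. The hypothesis holds for
every $A$ if $n\leq2p-3$, and for every $p$ and $n$ if $e\leq2$. Whether it
can be removed is left open.

The method is to pass to toric charts on which the coefficients of each
$[p^k](x)$ generate a principal ideal. There the Postnikov truncations of the
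Koszul complex are built from monomial modules, so they can be realized by
spectra. The use of Koszul complexes on a blow-up comes from the work of
Lipman and Teissier \cite{LT} and of Lipman \cite{Lip} on the
Brian\c{c}on--Skoda theorem. The inequalities defining $\fc(A)$ are those of
Howald's formula \cite{How} for the adjoint, or multiplier, ideal of a
monomial ideal.

\bigskip
{\bf Organization of the paper:}
Section \ref{sect:prelim} fixes conventions and introduces the monomial
modules. The Koszul complex is analysed on a single chart in Section
\ref{sect:local}, and the charts are assembled in Section \ref{sect:global}.
Section \ref{sect:real} realizes these constructions by $MU$-modules, and
Section \ref{sect:split} gives a criterion for passing from homology to
homotopy. The main theorems are proved in Section \ref{sect:abelian}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Power series}

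Rings and modules are graded homologically. Power series variables have
degree $-2$, and $M[[y]]$ is formed degreewise. If $B$ is a Noetherian graded
ring, then so is $B[[y]]$. A homogeneous series $h\in B[[y]]$ is
\emph{primitive} if its coefficients generate the unit ideal or, equivalently,
if it is non-zero modulo each homogeneous prime of $B$.

\begin{lem}\label{lem:mccoy}
Let $M$ be a finitely generated graded module over a Noetherian graded ring
$B$, and let $h\in B[[y]]$ be primitive. Then $h$ acts injectively on
$M[[y]]$. If a homogeneous $b\in B$ acts injectively on $M$, then it acts
injectively on $M[[y]]/h$.
\end{lem}

\begin{proof}
The functor $M\mapsto M[[y]]$ is exact, so a prime filtration reduces the
first statement to $M=B/\fp$. In that case $h$ is a non-zero element of the
domain $(B/\fp)[[y]]$. The second statement follows from the first, applied to
$M/b$, and the snake lemma.
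\end{proof}

\subsection{The $p^k$-series of $\bpn$}

Write $MU$ for $MU_{(p)}$ and $E$ for $\bpn$; cohomology is unreduced. Only
the following properties of $E$ are used (see \cite[Section 3 and Lemma
2.5]{Str}). It has a unital product in the homotopy category of $MU$-modules,
the map $MU_*\to E_*=\zp[v_1,\dots,v_n]$ is surjective, and
\[
 [p](y)=\sum_{j=0}^n v_j\,y^{p^j}u_j(y)
\]
for units $u_j\in E_*[[y]]$ of degree zero. The ring $E_*$ is concentrated in
degrees divisible by $q=2p-2$.

Map $P=\zp[t_0,\dots,t_n]$ to $E_*$ by $t_j\mapsto v_j$, where $|t_j|=|v_j|$,
and lift $u_j$ to $\hat u_j\in P[[y]]$. Then $[p^k](y)$ lifts to the series
\[
 \Phi_0=y,\qquad
 \Phi_k=\sum_j t_j\,\Phi_{k-1}^{p^j}\,\hat u_j(\Phi_{k-1}).
\]
The coefficients of $\Phi_k$ lie in the monomial ideal $\mathfrak m_k$, where
$\mathfrak m_0=P$ and $\mathfrak m_k=\sum_jt_j\mathfrak m_{k-1}^{p^j}$. Let
$\Delta_k\subset\nat^{n+1}$ be the set of exponents of the monomials in
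$\mathfrak m_k$. On $W=\mathbb{R}^{n+1}_{\geq0}$, the functions \eqref{eqn:r}
satisfy $r_k(w)=\min_{\mu\in\Delta_k}\langle\mu,w\rangle$.

\begin{lem}\label{lem:r}
For $k\geq l$, the function $r_k-r_l$ is concave and non-negative. For
$k\geq1$ and $0\leq j\leq n$,
\[
 r_k\leq r_1+(k-1)w_0,\qquad r_k\leq(1+p^j+\dots+p^{j(k-1)})\,w_j .
\]
\end{lem}

\begin{proof}
Each $r_k$ is concave and non-negative, hence so is
$r_k-r_{k-1}=\min_j\big(w_j+(p^j-1)r_{k-1}\big)$. The inequalities follow from
\eqref{eqn:r} by induction.
\end{proof}

\subsection{Monomial modules}

A \emph{monomial set} is a subset $U\subset\zed^{n+1}$ such that
$U+\nat^{n+1}\subset U$. It spans a $P$-module $\zp[U]$ of Laurent
polynomials, on which $t_0-p$ acts injectively. Put
\[
 E_*\langle U\rangle=\zp[U]/(t_0-p).
\]
Fixing $\alpha_1,\dots,\alpha_n$ shows that this is the $\zp$-span of the
monomials $v^\alpha$, $\alpha\in U$, in
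$\mathbb{Q}[v_1^{\pm1},\dots,v_n^{\pm1}]$.

Fix a group $A$ as in the introduction, with $d\geq1$. Choose a rational fan
with support $W$ such that, for each cone and each $1\leq k\leq a_1$, some
index $j$ attains the minimum in \eqref{eqn:r} throughout the cone. Let
$\sigma_1,\dots,\sigma_\ell$ be the maximal cones, and put
$\sigma_J=\bigcap_{i\in J}\sigma_i$ for
$\emptyset\neq J\subset\{1,\dots,\ell\}$.

\begin{nota}
A \emph{weight} is an integral linear combination $\psi$ of
$r_1,\dots,r_{a_1}$. For a cone $\sigma$, and with $\one=(1,\dots,1)$, put
\[
 \Omega_\sigma(\psi)=\{\alpha\in\zed^{n+1}\mid
 \langle\alpha+\one,w\rangle>\psi(w)\text{ for all }0\neq w\in\sigma\}
\]
and $\omega_\sigma(\psi)=E_*\langle\Omega_\sigma(\psi)\rangle$. The subscript
is omitted when $\sigma=W$. Let $\check\omega(\psi)$ be the alternating
\v{C}ech complex, which has $\omega_{\sigma_J}(\psi)$ in cohomological degree
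$|J|-1$.
\end{nota}

If $\psi\geq0$, then $\Omega(\psi)\subset\nat^{n+1}$. Equality holds for
$\psi=nr_1$, since $r_1=\min_jw_j$. The next result is the usual calculation
of toric cohomology (cf.\ \cite[Section 3.5]{Ful}).

\begin{lem}\label{lem:cech}
The complex $\check\omega(\psi)$ has no cohomology in degrees greater than
$n$. If $\psi$ is concave, then $\omega(\psi)\to\check\omega(\psi)$ is a
quasi-isomorphism.
\end{lem}

\begin{proof}
Since $t_0-p$ acts injectively on each $\zp[U]$, it suffices to prove the
statements before reducing modulo $t_0-p$. The complex is then graded by
$\alpha\in\zed^{n+1}$. Put
\[
 Z=\{w\in W\mid\textstyle\sum_jw_j=1,\
 \langle\alpha+\one,w\rangle\leq\psi(w)\}.
\]
Each $Z\cap\sigma_J$ is a convex polytope, which is empty precisely when
$\alpha\in\Omega_{\sigma_J}(\psi)$. The $\alpha$-component is therefore the
cochain complex of the simplex on $\{1,\dots,\ell\}$ relative to the nerve of
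the cover $\{Z\cap\sigma_i\}$. By the nerve theorem, its $j$th cohomology is
$\widetilde H^{j-1}(Z;\zp)$. This vanishes for $j>n$, because $Z$ is a compact
polyhedron in $\mathbb{R}^n$. If $\psi$ is concave, then $Z$ is convex, and it
is empty precisely when $\alpha\in\Omega(\psi)$.
\end{proof}

\section{The Koszul complex on a chart}\label{sect:local}

Write $M[[x]]$ for $M[[x_1,\dots,x_d]]$, and put $f_i=[p^{a_i}](x_i)$.

\begin{defn}
A \emph{monomial cube} is a family $U$ of monomial sets $U_S$, indexed by
$S\subset\{1,\dots,d\}$, such that $U_S+\Delta_{a_i}\subset U_{S\setminus i}$
for $i\in S$. Its Koszul complex $K(U)$ has terms
\[
 K(U)_s=\bigoplus_{|S|=s}\Sigma^{-2s}E_*\langle U_S\rangle[[x]],
\]
and the component of the differential from $S$ to $S\setminus i$ is $\pm f_i$.
\end{defn}

A monomial set is regarded as a constant cube. Thus
$H_s(A)=H_s(K(\nat^{n+1}))$.

For $m\geq0$, let $S^{(m)}$ be obtained from $S$ by removing its $m$ least
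elements; it is empty if $|S|\leq m$. Put $r[L]=\sum_{i\in L}r_{a_i}$. For
$i\in S$, the difference $r[S^{(m)}]-r[(S\setminus i)^{(m)}]$ is either zero
or $r_{a_l}$ for some $l\geq i$, so it is at most $r_{a_i}$. Hence
\[
 S\longmapsto\Omega_\sigma\big(\psi-r[S^{(m)}]\big)
\]
is a monomial cube. Denote its Koszul complex by $C^m_\sigma(\psi)$. It
contains $K_\sigma(\psi):=K(\Omega_\sigma(\psi))$, and the two complexes agree
in degrees at most $m$.

For the rest of the section, let $\sigma$ be a cone of the fan. The ring
$B=E_*\langle\sigma^\vee\cap\zed^{n+1}\rangle$ is Noetherian, by Gordan's
lemma. Each $\omega_\sigma(\psi)$ is a monomial multiple of an ideal of $B$,
hence is finitely generated. Define monomials by $g_0=1$ and
$g_k=v_jg_{k-1}^{p^j}$, where $j$ attains the minimum defining $r_k$ on
$\sigma$. Then $g_{k-1}$ divides $g_k$ in $B$, and
$\omega_\sigma(\psi+r_k)=g_k\,\omega_\sigma(\psi)$.

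\begin{lem}\label{lem:primitive}
For $k\leq a_1$, one has $[p^k](y)=g_kh_k(y)$ with $h_k\in B[[y]]$ primitive.
\end{lem}

\begin{proof}
Take $h_0=y$ and $h_k=\sum_jb_j\,h_{k-1}^{p^j}\,u_j([p^{k-1}](y))$, where
$b_j=v_jg_{k-1}^{p^j}/g_k$. The $b_j$ lie in $B$, and one of them is $1$.
Suppose that $h_{k-1}$ has finite order $\nu\geq1$ in $y$ modulo a homogeneous
prime $\fp$. Then $h_k$ has order $p^j\nu$, where $j$ is least such that
$b_j\notin\fp$.
\end{proof}

\begin{prop}\label{prop:local}
Let $\psi$ be a weight and $0\leq j\leq n$.
\begin{enumerate}
\item $H_s(C^m_\sigma(\psi))=0$ for $s\geq\max\{m,1\}$, and $v_j$ acts
injectively on $H_0(C^0_\sigma(\psi))$.
\item The map $H_s(K_\sigma(\psi+r_{a_1}))\to H_s(K_\sigma(\psi))$ is zero for
$s>0$. For $s=0$ it kills the $v_j$-power torsion.
\end{enumerate}
\end{prop}

\begin{proof}
The first statement is proved by induction on the number $d$ of variables,
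keeping the fan fixed; the case $d=0$ is clear. Let $C'$ be the complex
$C^m_\sigma(\psi)$ for the first $d-1$ variables, and put $g=g_{a_d}$ and
$h=h_{a_d}(x_d)$. For $S\subset\{1,\dots,d-1\}$, the set $(S\cup d)^{(m)}$ is
$S^{(m)}\cup d$ if $|S|\geq m$, and is empty otherwise. Multiplying the terms
indexed by the sets $S\cup d$ by $g$ therefore identifies $C^m_\sigma(\psi)$
with the mapping cone of
\[
 h:D[[x_d]]\longrightarrow C'[[x_d]],
\]
where $D\subset C'$ is the subcomplex with $D_s=C'_s$ for $s\geq m$ and
$D_s=gC'_s$ for $s<m$.

Let $s\geq m$. Since $D_s=C'_s$, the map $H_{s-1}(D)\to H_{s-1}(C')$ is
injective. By Lemmas \ref{lem:mccoy} and \ref{lem:primitive}, $h$ acts
injectively on $H_{s-1}(C')[[x_d]]$. Hence $H_s(C^m_\sigma(\psi))$ is a
quotient of $H_s(C')[[x_d]]$, which vanishes by induction if $s\geq1$. For
$m=0$ one has $H_0(C^0_\sigma(\psi))=H_0(C')[[x_d]]/h$, on which $v_j$ acts
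injectively by induction and Lemma \ref{lem:mccoy}.

The map in the second statement identifies with multiplication by $g_{a_1}$ on
$H_s(K_\sigma(\psi))$. Let $z$ be an $s$-cycle, assumed to represent a
$v_j$-power torsion class if $s=0$. By the first statement, $z=\partial c$ for
some $c\in C^s_\sigma(\psi)_{s+1}$. If $|S|=s+1$, then $S^{(s)}$ has one
element, so $g_{a_1}c\in K_\sigma(\psi)$. Thus $g_{a_1}z$ is a boundary in
$K_\sigma(\psi)$.
\end{proof}

\section{Assembling the charts}\label{sect:global}

Let $\check K(\psi)\subset\check C^m(\psi)$ be the total complexes of the
\v{C}ech double complexes formed from the $K_{\sigma_J}(\psi)$ and the
$C^m_{\sigma_J}(\psi)$. The term indexed by $(S,J)$ has homological degree
$|S|-|J|+1$. Let $K^{\geq m}(\psi)$ be the homotopy fibre of the inclusion.
For concave $\psi$, Lemma \ref{lem:cech} shows that $K(\psi):=K(\Omega(\psi))$
maps quasi-isomorphically to $\check K(\psi)$.

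The purpose of this section is to measure how far $K^{\geq m}(\psi)$ is from
being the $m$-connective cover of $K(\psi)$.

\begin{defn}
A concave weight $\psi$ is \emph{$m$-positive} if $\psi-r[L]$ is concave for
every $L\subset\{m+1,\dots,d\}$ with $|L|\leq n$.
\end{defn}

\begin{prop}\label{prop:global}
Let $\psi$ be a concave weight and $m\geq1$.
\begin{enumerate}
\item $H_s(K^{\geq m}(\psi))\to H_s(K(\psi))$ is an isomorphism for $s\geq m$.
\item $H_s(K^{\geq m}(\psi))=0$ for $s<m-n$.
\item If $\psi$ is $m$-positive, then $H_s(K^{\geq m}(\psi))=0$ for $s<m$, and
\[
 H_{m-1}(K(\psi))\longrightarrow\prod_iH_{m-1}(K_{\sigma_i}(\psi))
\]
is injective.
\end{enumerate}
\end{prop}

\begin{proof}
Filter $\check C^m(\psi)$ by \v{C}ech degree. By Proposition \ref{prop:local},
it has no homology in degrees $\geq m$, which proves (1). Likewise, its
subcomplex of positive \v{C}ech degree has no homology in degrees $\geq m-1$.
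This gives a monomorphism
\begin{equation}\label{eqn:mono}
 H_{m-1}(\check C^m(\psi))\hookrightarrow
 \prod_iH_{m-1}(C^m_{\sigma_i}(\psi))=\prod_iH_{m-1}(K_{\sigma_i}(\psi)).
\end{equation}

Next filter $\check C^m(\psi)/\check K(\psi)$ by $|S|$. The contribution of
$S$ is a shift of
\[
 \big(\check\omega(\psi-r[S^{(m)}])/\check\omega(\psi)\big)[[x]],
\]
and it vanishes unless $|S|\geq m+1$. By Lemma \ref{lem:cech}, its homology
lies in degrees at least $|S|-n\geq m+1-n$. This proves (2).

Suppose that $\psi$ is $m$-positive. If $|S|\leq m+n$, then both weights are
concave, so the contribution has homology only in degree $|S|$. If $|S|>m+n$,
then $|S|-n\geq m+1$. The quotient therefore has homology only in degrees
$\geq m+1$, which is the vanishing statement in (3). In particular,
$H_{m-1}(K(\psi))$ injects into $H_{m-1}(\check C^m(\psi))$, and
\eqref{eqn:mono} completes the proof.
\end{proof}

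\begin{nota}
Put $\psi_1=r_{a_2}+\dots+r_{a_{n+1}}$ and $\psi_0=r_{a_1}+\psi_1$, so that
$\fc(A)=\omega(\psi_0)$.
\end{nota}

Both weights are $m$-positive for every $m\geq1$. Indeed, if
$L=\{l_1<\dots<l_k\}$ with $l_1\geq2$ and $k\leq n$, then
$a_{l_i}\leq a_{i+1}$, so $r_{a_{i+1}}-r_{a_{l_i}}$ is concave by Lemma
\ref{lem:r}. The last inequality of that lemma shows that $\fc(A)$ contains a
power of each $v_j$.

\begin{cor}\label{cor:alg}
Let $0\leq j\leq n$.
\begin{enumerate}
\item The map $H_s(K(\psi_0))\to H_s(K(\psi_1))$ is zero for $s>0$. For $s=0$
it kills the $v_j$-power torsion.
\item $H_s(A)$, for $s>0$, and the $v_j$-power torsion of $H_0(A)$ are
annihilated by $\fc(A)$.
\item $H_s(A)=0$ for $s>\max\{0,d-n-1\}$. If $d\leq n$, then $v_j$ acts
injectively on $H_0(A)$.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement combines Propositions \ref{prop:local}(2) and
\ref{prop:global}(3). It implies the second, since multiplication by an
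element of $\fc(A)$ on $K=K(\nat^{n+1})$ factors as
$K\to K(\psi_0)\to K(\psi_1)\to K$.

The ideal $I$ is generated by a regular sequence of length $n+1$ on
$E_*[[x]]$, so the local cohomology complex $R\Gamma_IK$ has no homology in
degrees greater than $d-n-1$. By (2), its homology in degree $s>0$ is
$H_s(A)$, and in degree zero it is the $v_j$-power torsion of $H_0(A)$. This
proves (3).
\end{proof}

\section{Realization by $MU$-modules}\label{sect:real}

Diagrams of spectra are understood $\infty$-categorically. Write
$BT=(\mathbb{C}P^\infty)^d$, with its standard map from $BA$.

\begin{prop}\label{prop:real}
There is a functor $U\mapsto\mathbf K(U)$ from monomial cubes, ordered by
inclusion, to $d$-cubes of $MU$-modules with the following properties, in
which $X(U)$ denotes the total cofibre of $\mathbf K(U)$.
\begin{enumerate}
\item The total complex of $\pi_*\mathbf K(U)$ is $K(U)$, and $MU_*$ acts on
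$\pi_*X(U)$ through $E_*$.
\item $\mathbf K(U)$ is naturally a finite product of cubes, each with
homotopy concentrated in a single even residue class modulo $q$.
\item $X(\nat^{n+1})\simeq F(BA_+,E)$, and the map from the vertex
$S=\emptyset$ is the restriction $F(BT_+,E)\to F(BA_+,E)$.
\item If $U\subset\nat^{n+1}$ is a monomial set and $\alpha\in U$, then
multiplication by $v^\alpha$ on $\pi_*X(\nat^{n+1})$ factors $E_*$-linearly
through the natural map $\pi_*X(U)\to\pi_*X(\nat^{n+1})$.
\end{enumerate}
\end{prop}

\begin{proof}
The tautological orientation trivializes the composite
$ku\to\mathrm{pic}(\mathbb S)\to\mathrm{pic}(MU)$ on the $2$-connective cover
of $ku$. As in the construction of periodic complex bordism, this makes
$k\mapsto\Sigma^{2k}MU$ a symmetric monoidal functor on $\zed$. Hence
\[
 Y\longmapsto MU[Y]=\bigvee_{(\alpha,\mathbf k)\in Y}\Sigma^{|v^\alpha|}MU
\]
is a symmetric monoidal functor from sets over $\zed^{n+1}\times\zed^d$ to
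$\zed^d$-graded $MU$-modules; the index $\mathbf k$ will be called the grade.

Let $\mathbf e_i$ be the standard basis of $\zed^d$, and put
$\mathbf e_S=\sum_{i\in S}\mathbf e_i$. Let $\Gamma$ be the monoid generated
by $\nat^{n+1}\times\{0\}$ and the sets $\Delta_{a_i}\times\{\mathbf e_i\}$.
Then $\cR=MU[\Gamma]$ is a graded $E_\infty$-ring. Its part of grade zero is
an $E_\infty$-ring $\Lambda$ with $\Lambda_*=MU_*[t_0,\dots,t_n]$.

Choose lifts $\tilde v_j\in MU_*$ of the $v_j$, with $\tilde v_0=p$, and form
the $\Lambda$-module
\[
 Q=E\wedge_{MU}\Lambda/(t_0-\tilde v_0)\wedge_\Lambda\dots\wedge_\Lambda
 \Lambda/(t_n-\tilde v_n).
\]
For a monomial set $U$, the sequence $t_1-v_1,\dots,t_n-v_n,t_0-p$ is regular
on $E_*[U]$, so that $\pi_*(MU[U]\wedge_\Lambda Q)=E_*\langle U\rangle$. In
particular, $E\to Q$ is an equivalence of $MU$-modules.

The kernel of $\Lambda_*\to E_*$ acts on $Q$ by null-homotopic maps of
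$\Lambda$-modules. For the kernel of $MU_*\to E_*$, this follows from the
unital product on $E$. For $t_j-\tilde v_j$, it holds because a
non-zero-divisor in an even $E_\infty$-ring acts trivially on its own cofibre
\cite[Chapter V]{EKMM}.

Write $\Phi_{a_i}=\sum_lc_{il}y^l$, and regard $c_{il}$ as an element of
$\pi_{2l-2}\cR$ of grade $\mathbf e_i$. Define a map of free graded
$\cR$-modules
\[
 \theta_i:\cR\{\beta_k\mid k\geq0\}\longrightarrow\cR\{\beta'_k\mid k\geq0\},
 \qquad\beta_k\longmapsto\sum_{l\leq k}c_{il}\,\beta'_{k-l},
\]
where $\beta_k$ has degree $2k$ and grade $0$, while $\beta'_k$ has degree
$2k+2$ and grade $-\mathbf e_i$. The smash product of the arrows $\theta_i$
over $\cR$ is a $d$-cube $\Theta$.

For a monomial cube $U$, let $\widetilde U\subset\zed^{n+1}\times\zed^d$ be
the $\Gamma$-set generated by the sets $U_S\times\{-\mathbf e_S\}$. By the
definition of a monomial cube, its part of grade $-\mathbf e_S$ is exactly
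$U_S$. Using the spectrum of grade-preserving maps, put
\[
 \mathbf K(U)=F_{\cR}\big(\Theta,\ MU[\widetilde U]\wedge_\Lambda Q\big).
\]
Property (1) follows. Since $c_{il}=0$ unless $q$ divides its degree, each
arrow $\theta_i$ splits according to the degrees of the generators modulo $q$.
This gives (2).

If $U$ is constant, then $\widetilde U$ may be replaced by $U\times\zed^d$,
which has the same parts of grade $-\mathbf e_S$. Graded modules over
$MU[\nat^{n+1}\times\zed^d]$ are equivalent to $\Lambda$-modules. Hence,
naturally in $U$,
\[
 \mathbf K(U)\simeq F_\Lambda\big(\bar\theta_1\wedge_\Lambda\dots
 \wedge_\Lambda\bar\theta_d,\ MU[U]\wedge_\Lambda Q\big),
\]
where $\bar\theta_i$ is the map of free $\Lambda$-modules with the same matrix
as $\theta_i$. If $\alpha\in U\subset\nat^{n+1}$, then multiplication by
$t^\alpha$ on $\Lambda$ factors through $MU[U]$. This gives (4).

Finally, consider the Gysin cofibre sequence
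\[
 (B\zed/p^{a_i})_+\longrightarrow\mathbb{C}P^\infty_+
 \stackrel{z_i}{\longrightarrow}\mathrm{Th}(L^{\otimes p^{a_i}}).
\]
Under the Thom isomorphism, $\Lambda\wedge z_i$ is given by the formula for
$\bar\theta_i$, with $\Phi_{a_i}$ replaced by the $p^{a_i}$-series of $MU$.
The two matrices are congruent modulo the kernel of $\Lambda_*\to E_*$. The
maps $F_\Lambda(\bar\theta_i,Q)$ and $F_\Lambda(\Lambda\wedge z_i,Q)$ take
values in a product of shifts of $Q$, and each component involves only
finitely many matrix entries. They are therefore homotopic as maps of
$\Lambda$-modules. By adjunction, the $\bar\theta_i$ can be replaced by the
$\Lambda\wedge z_i$ one at a time, so that
$\mathbf K(\nat^{n+1})\simeq F(z_1\wedge\dots\wedge z_d,E)$. This proves (3).
\end{proof}

\section{A criterion for splitting}\label{sect:split}

Each complex $C$ of Section \ref{sect:global} is obtained by finite homotopy
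limits and colimits from a diagram of the modules $\pi_*\mathbf K(U)_S$; a
\v{C}ech complex is the limit over the non-empty sets $J$. Applying the same
construction to the $\mathbf K(U)_S$ gives an $MU$-module $X$. Call $(X,C)$ a
\emph{realized complex}. Maps of realized complexes are those induced by such
constructions.

For even $k$, let $F^kX$ be obtained by replacing each module in the diagram
by its $k$-connective cover. Then
\[
 \pi_{k+s}(F^kX/F^{k+2}X)=H_s(C)_k .
\]
Since the diagram is finite, $\pi_iF^kX$ vanishes for $k\gg i$ and equals
$\pi_iX$ for $k\ll i$. There is thus a strongly convergent spectral sequence
\begin{equation}\label{eqn:ss}
 H_s(C)_k\Longrightarrow\pi_{k+s}X .
\end{equation}
In particular, a map which is a quasi-isomorphism of complexes induces an
equivalence of filtered spectra. For concave $\psi$, the realizations of
$K(\psi)$ and $\check K(\psi)$ are identified in this way.

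\begin{prop}\label{prop:split}
Let $(X,C)$ be a realized complex and $\delta\geq0$. Suppose given, for each
$s$ with $H_s(C)\neq0$, a map of realized complexes $(X^s,C^s)\to(X,C)$ which
induces an isomorphism on $H_s$ and satisfies $H_t(C^s)=0$ for $t<s-\delta$.
\begin{enumerate}
\item If $\delta\leq q$, then the spectral sequence \eqref{eqn:ss} collapses.
\item If $\delta<q$, then there is an isomorphism of $E_*$-modules
$\bigoplus_s\Sigma^sH_s(C)\cong\pi_*X$, which is natural in the given data.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:real}(2), one may assume that all the modules have
homotopy in a single residue class modulo $q$. For $k$ in this class there is
an exact sequence
\[
 \pi_{k+s}F^{k+q}X^s\to\pi_{k+s}F^kX^s\stackrel{\eta}{\to}H_s(C^s)_k\to
 \pi_{k+s-1}F^{k+q}X^s .
\]
The first group has a finite filtration by subquotients of the groups
$H_{s-iq}(C^s)$ with $i\geq1$. The last has one by subquotients of the
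$H_{s-1-iq}(C^s)$ with $i\geq1$.

If $\delta\leq q$, the last group vanishes. Hence
$\pi_{k+s}F^kX\to H_s(C)_k$ is surjective for all $k$ and $s$, which proves
(1). If $\delta<q$, then $\eta$ is bijective, and its inverse gives a section
\[
 H_s(C)_k\cong\pi_{k+s}F^kX^s\longrightarrow\pi_{k+s}F^kX
\]
of this surjection. These sections are natural. They commute with
multiplication by $\tilde v_j$, which carries $F^k$ to $F^{k+|v_j|}$
naturally. By (1), their sum induces an isomorphism onto $\pi_*X$.
\end{proof}

\section{The cohomology of finite abelian $p$-groups}\label{sect:abelian}

\subsection{Annihilating the torsion}

The results of this subsection and the next hold for all $p$, $n$ and $A$.

\begin{thm}\label{thm:ann}
The $v_j$-power torsion submodule $\tors(A)$ of $\bpn^*(BA)$ is independent of
$j\in\{0,\dots,n\}$, and it is annihilated by $\fc(A)$. It vanishes if
$d\leq n$.
\end{thm}

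\begin{proof}
For $i=0,1$, let $X_i=X(\Omega(\psi_i))$ be the realization of $K(\psi_i)$.
The weight $\psi_i$ is $m$-positive for all $m\geq1$. By Proposition
\ref{prop:global}, Proposition \ref{prop:split} therefore applies with
$\delta=0$, taking $C^0=\check K(\psi_i)$ and $C^s=K^{\geq s}(\psi_i)$ for
$s\geq1$. These data are compatible with the inclusions induced by
$\psi_0\geq\psi_1$. Hence $\pi_*X_0\to\pi_*X_1$ identifies with the direct sum
of the maps $H_s(K(\psi_0))\to H_s(K(\psi_1))$. By Corollary \ref{cor:alg}(1),
it kills the $v_j$-power torsion.

Let $\alpha\in\Omega(\psi_0)$. By Proposition \ref{prop:real}, multiplication
by $v^\alpha$ is a composite of $E_*$-linear maps
\[
 E^{-*}(BA)\to\pi_*X_0\to\pi_*X_1\to E^{-*}(BA),
\]
so it kills the $v_j$-power torsion. Since $\fc(A)$ contains a power of every
$v_i$, this torsion is independent of $j$. If $d\leq n$, Corollary
\ref{cor:alg}(3) and \eqref{eqn:ss} show that $E^{-*}(BA)\cong H_0(A)$ is
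torsion-free.
\end{proof}

For example, $(8,4v_1,2v_1^2,v_1^4)$ annihilates the torsion in the connective
$K$-theory of every finite abelian group of exponent $4$.

\subsection{The exponents of the torsion}

The lower bounds use the following classical fact (see \cite[Section
2.3]{BH}). Let $z_0,\dots,z_n$ be a regular system of parameters of a regular
local ring, and suppose that the $n+1$ elements $f_i=\sum_jb_{ij}z_j$ form a
regular sequence. Then $\det(b_{ij})$ does not lie in the ideal generated by
the $f_i$. For elementary abelian groups, this determinant is Strickland's
generator of the torsion \cite{Str}. The device of choosing the matrix by
sorting monomials also occurs in the theory of toric residues \cite{KS}.

\begin{thm}\label{thm:exp}
Suppose that $d>n$, and let $N(n,a)$ be as in \eqref{eqn:N}.
\begin{enumerate}
\item The abelian group $\tors(A)$ has exponent exactly
$p^{a_1+\dots+a_{n+1}-n}$.
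\item $v_n^{N(n,a_1)}\tors(A)=0$. If $a_{n+1}=a_1$, then no lower power of
$v_n$ annihilates $\tors(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $a=a_1$, $b=\sum_{i\leq n+1}(a_i-1)$ and $\rho=\sum_{k=0}^{a-2}p^{nk}$.
Write $N=N(n,a)$, so that $N-1=\rho\sum_jp^j$. By \eqref{eqn:r} and Lemma
\ref{lem:r},
\begin{align*}
 \psi_0&\leq(n+1)r_1+bw_0\leq\langle\one,w\rangle+bw_0,\\
 \psi_0&\leq(n+1)r_a\leq\textstyle\sum_j(w_j+p^jr_{a-1})
 \leq\langle\one,w\rangle+(N-1)w_n .
\end{align*}
Moreover, $\psi_0(w)=0$ if some $w_j=0$. Hence $p^{b+1}$ and $v_n^N$ lie in
$\fc(A)$, and the upper bounds follow from Theorem \ref{thm:ann}.

For the lower bounds, pass to a retract of $A$ and assume that $d=n+1$. Put
$R=E_*[[x]]$ and $\fp=IR$. Corollary \ref{cor:alg}(3) shows that
$E^{-*}(BA)\cong R/(f_1,\dots,f_d)$, and that the $f_i$ form a regular
sequence in the regular local ring $R_\fp$, which has parameters
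$v_0,\dots,v_n$. The ring $\bar R=R_\fp/(f_1,\dots,f_d)$ is thus Artinian, so
it is the localization at $\fp$ of the torsion of $R/(f_1,\dots,f_d)$.
Consequently $\fc(A)\bar R=0$. It suffices to show that $p^b\neq0$ in $\bar R$
and, if all $a_i=a$, that $v_n^{N-1}\neq0$ in $\bar R$.

Assign each monomial of $\Phi_{a_i}(x_i)$ to one of the variables $t_j$
dividing it, by a rule to be specified. This gives
$\Phi_{a_i}(x_i)=\sum_jb_{ij}t_j$. The image of $\det(b_{ij})$ in $\bar R$ is
non-zero. Since ideals of $E_*$ are finitely generated, the determinant
involves a monomial $t^\alpha$ such that $v^\alpha\neq0$ in $\bar R$. In
particular, $\alpha\notin\Omega(\psi_0)$, so there is a non-zero $w\in W$ with
$\langle\alpha+\one,w\rangle\leq\psi_0(w)$. All the $w_j$ are positive,
because $\psi_0(w)>0$.

Expanding the determinant gives $\alpha+\one=\mu_0+\dots+\mu_n$. Here
$\mu_j\in\Delta_{k_j}$ is the exponent of a monomial assigned to $t_j$, and
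$(k_0,\dots,k_n)$ is a permutation of $(a_1,\dots,a_{n+1})$. Call
$\mu\in\Delta_k$ \emph{minimal} if $\langle\mu,w\rangle=r_k(w)$. By the choice
of $w$, each $\mu_j$ is minimal.

Say that an index $j$ is \emph{active at step $k$} if it attains the minimum
defining $r_k(w)$, and write $\eps_j$ for the standard basis of $\zed^{n+1}$.
Since all the $w_j$ are positive, a minimal element of $\Delta_k$ is the sum
of $\eps_j$ and $p^j$ minimal elements of $\Delta_{k-1}$, for some $j$ which
is active at step $k$. Also, $r_k(w)$ is strictly increasing in $k$.

For (1), assign each monomial to the dividing variable of greatest index. Then
$\mu_0$ is a multiple of $\eps_0$, so $0$ is active at step $1$; that is,
$w_0\leq w_j$ for all $j$. It follows that only $0$ is active at the steps
$k\geq2$. Hence $\mu_j=\eps_j+(k_j-1)\eps_0$ for all $j$, and $v^\alpha=p^b$.

For (2), suppose that all $a_i=a$, and assign each monomial to the dividing
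variable of least index. Then $\mu_n$ is a multiple of $\eps_n$, so $n$ is
active at every step $k\leq a$. For $j<n$ and $k<a$, this gives
\[
 w_j-w_n\geq(p^n-p^j)\,r_{a-1}(w)>(p^n-p^j)\,r_{k-1}(w),
\]
so only $n$ is active at the steps $k<a$. Hence
$\mu_j=\eps_j+p^j\rho\,\eps_n$ for all $j$, and $v^\alpha=v_n^{N-1}$.
\end{proof}

In particular, among the groups of rank greater than $n$, only the elementary
abelian ones have torsion annihilated by $I$.

\subsection{The structure of the $\bpn$-cohomology}

By Landweber's calculation \cite{Lan}, $H_0(A)$ is the completed base change
$\bpn^*\widehat\otimes_{BP^*}BP^*(BA)$. Recall that $e$ is the rank of $pA$,
so that $a_i=1$ for $e<i\leq d$.

\begin{thm}\label{thm:structure}
Put $\delta=\max\{0,\min\{n,\ e-1,\ d-n-1\}\}$.
\begin{enumerate}
\item If $\delta\leq2p-2$, then the spectral sequence
$H_s(A)\Rightarrow\bpn^{-*}(BA)$ collapses. In particular, the natural map
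\[
 \bpn^*\widehat\otimes_{BP^*}BP^*(BA)\longrightarrow\bpn^*(BA)
\]
is injective.
\item If $\delta\leq2p-3$, then this map extends to an isomorphism of
$\bpn^*$-modules
\[
 H_0(A)\oplus\bigoplus_{s=1}^{d-n-1}\Sigma^sH_s(A)\cong\bpn^{-*}(BA).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Take $\psi=nr_1$. Then $\Omega(\psi)=\nat^{n+1}$, so $K(\psi)$ is realized by
$F(BA_+,E)$. It suffices to provide the data required by Proposition
\ref{prop:split}.

For $s\leq\delta$, take $C^s=\check K(\psi)$. For $s=0$, the resulting section
is induced by the vertex $S=\emptyset$, so it is the natural map.

Suppose that $s>\delta$ and $H_s(A)\neq0$, and take $C^s=K^{\geq s}(\psi)$.
This has the correct $H_s$, by Proposition \ref{prop:global}(1). Corollary
\ref{cor:alg}(3) gives $d-n-1\geq s>\delta$, so either $n\leq\delta$ or
$e-1\leq\delta$. In the first case, the required vanishing follows from
Proposition \ref{prop:global}(2). In the second case $s\geq e$, so
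$\psi-r[L]=(n-|L|)r_1$ for $L\subset\{s+1,\dots,d\}$. Thus $\psi$ is
$s$-positive, and Proposition \ref{prop:global}(3) applies.
\end{proof}

\begin{cor}
If $\delta\leq2p-3$, there is a short exact sequence
\[
 0\to L_A\to\big(\bpn^*\widehat\otimes_{BP^*}BP^*(BA)\big)\oplus\tors(A)
 \to\bpn^*(BA)\to0,
\]
where $L_A$ is the torsion subgroup of $H_0(A)$.
\end{cor}

\begin{proof}
This follows from Theorem \ref{thm:structure}(2), since the summands with
$s>0$ are torsion by Corollary \ref{cor:alg}(2).
\end{proof}

For $A$ elementary abelian one has $\delta=0$, and this is the sequence of
\cite{Pow}. Powell's description of its terms by Milnor operations is
particular to that case and is not reproved here.

\begin{rem}
\
\begin{enumerate}
\item The isomorphism of Theorem \ref{thm:structure} is not asserted to be
multiplicative or natural in $A$. A range similar to $n\leq2p-3$ occurs in the
algebraicity theorem for $\bpn$-modules of Patchkoria and Pstr\k{a}gowski
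\cite{PP}, which is not used above.
\item Two questions remain open. The first is whether Theorem
\ref{thm:structure} holds without any hypothesis on $\delta$; at $p=2$, the
splitting is unsettled only when $n\geq2$, $e\geq3$ and $d\geq n+3$. The
second is the exact $v_n$-exponent of $\tors(A)$ for an individual group with
$a_{n+1}<a_1$, for which Theorem \ref{thm:ann} gives only an upper bound.
\end{enumerate}
\end{rem}

\end{document}
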